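\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\title{Isogenous Jacobians in High Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a very general curve in any subvariety of $M_g$ of dimension at least $2g+5g^{2/3}$ is determined by the isogeny class of its Jacobian. The theorem of Marcucci--Naranjo--Pirola requires dimension about $8g/3$.
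\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 2$ over $\CC$ and let $JC$ be its Jacobian. Torelli's theorem recovers $C$ from $JC$ with its polarization. The isogeny class of $JC$ holds less information, and there are whole families of pairs
\[
 C\not\simeq C', \qquad JC \text{ isogenous to } JC'.
\]
The problem is to bound the number of moduli of such a family.

Our main result is the following.

\begin{theorem}[Theorem~\ref{thm:main}]
Let $Z\subseteq M_g$ be an irreducible subvariety with
\[
 \dim Z\geq 2g+5g^{2/3}
\]
and let $C$ be a very general curve in $Z$. A smooth curve whose Jacobian is isogenous to $JC$ is isomorphic to $C$.
\end{theorem}

The case $Z=M_g$, $g\geq 4$ goes back to F.~Bardelli and G.~P.~Pirola \cite{BP}. See \cite{NP} for the hyperelliptic locus. For arbitrary subvarieties, the best earlier result we know is due to V.~Marcucci, J.~C.~Naranjo and G.~P.~Pirola \cite{MNP}. They reach the same conclusion when the codimension $k$ of $Z$ satisfies $g>3k+4$, that is, when $\dim Z>(8g-5)/3$. We raise the permitted codimension from about $g/3$ to $g-o(g)$. Our hypothesis is weaker than theirs for $g\geq 500$.

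We do \emph{not} determine the optimal bound. J.-F.~Mestre \cite{Mestre} found $(g+1)$-dimensional families of pairs of hyperelliptic curves with isogenous Jacobians, and the range between these examples and our theorem is left open. The leading term $2g$ is the threshold at which $\End(JC)$ is forced to be $\ZZ$ \cite{CGT}. It is also as far as a comparison of tangent spaces alone can go, by the example in \S\ref{s:plane}.

As in \cite{MNP}, differentiating the period map turns the problem into one about quadrics. The isogeny puts the canonical models of $C$ and $C'$ in the same $\PP^{g-1}$, and the quadrics through $C$ cut out on $C'$ a space of sections of dimension at most $k$. For $k=0$, the Babbage--Enriques--Petri theorem gives $C=C'$. The generalization in \cite{MNP} needs $k$ to be smaller than the Clifford index, which is always less than $g/2$. We prove a version in which $k$ may be close to $g$. Write $C^{(\delta)}$ for the symmetric product of $C$.

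\begin{theorem}[Theorem~\ref{thm:petri}]
Let $C\subseteq\PP^{g-1}$ be a canonical curve of gonality $\gamma$ and $\Gamma\subseteq\PP^{g-1}$ an irreducible nondegenerate curve. Suppose the quadrics through $C$ restrict to a space of dimension at most $g-1-h$ on $\Gamma$, where $h>0$ is an integer with $\gamma h^2>36(g-1)^2$. Then there is a nonconstant rational map
\[
 \Gamma\dashrightarrow C^{(\delta)}, \qquad \delta<\frac{6(g-1)}{h}.
\]
\end{theorem}

To prove it, we project $C$ from more and more general points of $\Gamma$. After a while, each new point gives the restricted tautological quotient bundle one more unexpected section. A bundle with small slopes on a curve of large gonality has few sections, so these are carried by a destabilizing subbundle of small rank. That subbundle must then be modified at a few points of $C$ whenever a point of $\Gamma$ is added. This is the desired map.

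The study of multiplication maps through vector bundles follows M.~Green and R.~Lazarsfeld \cite{GL}. Lemma~\ref{lem:sections} is an instance of the kernel bundle technique of \cite{PR,Butler,Mercat}, and the subbundles of \S\ref{ss:subbundle} are of Harder--Narasimhan type \cite{HN}. We include the proofs of what we need from these methods.

We work over $\CC$ throughout. Projective spaces parameterize lines. A \emph{subbundle} is a saturated subsheaf, and \emph{very general} means outside a countable union of proper closed subsets.

\section{Quadrics and vector bundles}

Let $C$ be a nonhyperelliptic curve of genus $g$ and gonality $\gamma$, with canonical bundle $K$. Put $V=H^0(C,K)$, so that $C\subseteq\PP(V^\vee)$. The dual of the evaluation map is the tautological line subbundle
\[
 K^{-1}\subseteq V^\vee\otimes\OO_C.
\]

\subsection{Quadrics through a canonical curve}\label{ss:quadrics}

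Write $I_2(C)\subseteq\Sym^2V$ for the space of quadrics containing $C$. Under Serre duality, the map
\[
 H^1(K^{-1})\longrightarrow V^\vee\otimes H^1(\OO_C)=V^\vee\otimes V^\vee
\]
is dual to the multiplication $V\otimes V\to H^0(K^2)$, which is surjective by Noether's theorem \cite[Chapter~III]{ACGH}. It therefore identifies $H^1(K^{-1})$ with the space of symmetric tensors
\[
 T(C):=I_2(C)^\perp\subseteq \Sym^2V^\vee, \qquad \dim T(C)=3g-3.
\]

\begin{definition}
For a linear subspace $\Lambda\subseteq V^\vee$, let
\[
 N(\Lambda):=\ker\Big(H^1(K^{-1})\to H^1\big((V^\vee/\Lambda)\otimes\OO_C\big)\Big)=T(C)\cap(\Lambda\otimes V^\vee).
\]
\end{definition}

We use the same letter for a point of $\PP(V^\vee)$ and a vector representing it.

\begin{lemma}\label{lem:growth}
Let $x_1,\dots,x_{r+1}\in V^\vee$ be linearly independent, and write $\Lambda_j$ for the span of the first $j$ of them. Suppose each quadric in $I_2(C)$ that vanishes at $x_1,\dots,x_r$ also vanishes at $x_{r+1}$. Then $N(\Lambda_r)\subsetneq N(\Lambda_{r+1})$.
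\end{lemma}

\begin{proof}
As a functional on $I_2(C)$, evaluation at $x_{r+1}$ is a linear combination of the evaluations at $x_1,\dots,x_r$. Hence some tensor
\[
 x_{r+1}\otimes x_{r+1}-\sum_{i\leq r}a_i\,x_i\otimes x_i
\]
belongs to $T(C)$. It lies in $\Lambda_{r+1}\otimes V^\vee$ and not in $\Lambda_r\otimes V^\vee$.
\end{proof}

\subsection{Bundles with small slopes}

The slope of a nonzero vector bundle is its degree divided by its rank.

\begin{lemma}\label{lem:sections}
Let $0<\mu\leq\gamma$ be a real number. Let $G$ be a globally generated vector bundle on $C$ whose nonzero subbundles all have slope less than $\mu$. Then
\[
 h^0(G)\leq \rk G+\frac{\mu}{\gamma}\deg G.
\]
\end{lemma}

\begin{proof}
Put $n=\lfloor\gamma/\mu\rfloor+1\geq 2$. A general line bundle $L$ of degree $g-1+n$ has $h^0(L)=n$ and $h^1(L)=0$. It is globally generated because its degree is at least $g+1$. Define $M$ by the exact sequence
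\[
 0\to M\to H^0(L)\otimes\OO_C\to L\to 0.
\]
Then $M^\vee$ is globally generated of rank $n-1$, and $H^0(M)=0$.

We claim $\Hom(M^\vee,G)=0$. The image $F$ of a nonzero map is a globally generated bundle of rank at most $n-1$. It is not trivial, because $H^0(M)=0$. So $\det F$ is globally generated of positive degree, and $\deg F\geq\gamma$. The saturation of $F$ in $G$ then has slope at least $\gamma/(n-1)\geq\mu$, contrary to hypothesis.

The claim says that
\[
 H^0(L)\otimes H^0(G)\to H^0(L\otimes G)
\]
is injective. The bundle $L\otimes G$ is a quotient of a sum of copies of $L$, so $H^1(L\otimes G)=0$. Riemann--Roch gives
\[
 n\,h^0(G)\leq \deg G+n\rk G.
\]
Finally, $n>\gamma/\mu$ and $\deg G\geq 0$.
\end{proof}

\section{Projection and correspondences}\label{s:projection}

Keep the notation of the previous section. Fix an \emph{irrational} number $\mu$ with $0<\mu\leq\gamma$, to be specified in \S\ref{ss:petri}, and put
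\begin{equation}\label{eqn:st}
 s=\frac{(2g-2)\mu}{\gamma}, \qquad t=\frac{2g-2}{\mu}.
\end{equation}

\subsection{The subbundle attached to a projection}\label{ss:subbundle}

Let $\Lambda\subsetneq V^\vee$ be a proper subspace. A subbundle $E\subseteq V^\vee\otimes\OO_C$ is \emph{admissible} for $\Lambda$ if it contains $K^{-1}$ and $\Lambda\otimes\OO_C$. For such an $E$, put
\[
 \rho(E,\Lambda)=\rk E-\dim\Lambda-1, \qquad
 \varphi(E,\Lambda)=\deg E+2g-2-\mu\,\rho(E,\Lambda).
\]
We have $\rho(E,\Lambda)\geq 0$ because $C$ is nondegenerate, and $\deg E\leq 0$ because $E$ lies in a trivial bundle. Thus $\varphi(E,\Lambda)$ attains a maximum over admissible $E$, which we call $\varphi(\Lambda)$. Testing with the saturation of $K^{-1}\oplus(\Lambda\otimes\OO_C)$ gives the lower bound in
\begin{equation}\label{eqn:phibounds}
 0\leq\varphi(\Lambda)\leq 2g-2.
\end{equation}

Let $E,E'$ be admissible for $\Lambda,\Lambda'$, where $\Lambda+\Lambda'\neq V^\vee$. Write $E\vee E'$ for the saturation of $E+E'$. Ranks and degrees add in the exact sequence
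\[
 0\to E\cap E'\to E\oplus E'\to E+E'\to 0,
\]
and saturation does not lower the degree. Therefore
\begin{equation}\label{eqn:supermodular}
 \varphi(E,\Lambda)+\varphi(E',\Lambda')\leq
 \varphi(E\cap E',\Lambda\cap\Lambda')+\varphi(E\vee E',\Lambda+\Lambda').
\end{equation}
Taking $\Lambda=\Lambda'$ shows that the subbundles attaining $\varphi(\Lambda)$ are closed under $\vee$.

\begin{definition}
Let $E_\Lambda$ be the largest admissible subbundle attaining $\varphi(\Lambda)$. Put
\[
 \rho(\Lambda)=\rho(E_\Lambda,\Lambda), \qquad
 \bar E_\Lambda=E_\Lambda/(\Lambda\otimes\OO_C), \qquad
 G_\Lambda=(V^\vee\otimes\OO_C)/E_\Lambda.
\]
These fit in an exact sequence of vector bundles
\begin{equation}\label{eqn:sequence}
 0\to\bar E_\Lambda\to(V^\vee/\Lambda)\otimes\OO_C\to G_\Lambda\to 0.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:properties}
Let $\Lambda\subseteq\Lambda'\subsetneq V^\vee$.
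\begin{enumerate}
 \item $E_\Lambda\subseteq E_{\Lambda'}$ and $\varphi(\Lambda)\leq\varphi(\Lambda')$.
 \item $0\leq\rho(\Lambda)\leq t$.
 \item $h^0(G_\Lambda)-\rk G_\Lambda\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eqn:supermodular} to $E_\Lambda$ and $E_{\Lambda'}$. It shows that $E_\Lambda\vee E_{\Lambda'}$ attains $\varphi(\Lambda')$, whence $E_\Lambda\subseteq E_{\Lambda'}$. The quotient of $E_\Lambda+(\Lambda'\otimes\OO_C)$ by $E_\Lambda$ is generated by $\dim\Lambda'-\dim\Lambda$ sections. Its degree is thus nonnegative and its rank is at most that number. So
\[
 \varphi(\Lambda')\geq\varphi\big(E_\Lambda\vee(\Lambda'\otimes\OO_C),\Lambda'\big)\geq\varphi(\Lambda).
\]
This proves (1).

The inequality $\varphi(\Lambda)\geq 0$ reads
\[
 \deg G_\Lambda+\mu\,\rho(\Lambda)\leq 2g-2.
\]
Both terms on the left are nonnegative. We get (2), and also $\deg G_\Lambda\leq 2g-2$.

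The preimage in $V^\vee\otimes\OO_C$ of a nonzero subbundle $F\subseteq G_\Lambda$ is admissible and strictly contains $E_\Lambda$. It does not attain the maximum, so $\deg F-\mu\rk F<0$. Now Lemma~\ref{lem:sections} gives (3).
\end{proof}

The next lemma says that $N(\Lambda)$ cannot grow much while $\bar E_\Lambda$ stays the same.

\begin{lemma}\label{lem:stationary}
Let $\Lambda\subseteq\Lambda'\subsetneq V^\vee$. If the natural map $\bar E_\Lambda\to\bar E_{\Lambda'}$ is an isomorphism, then
\[
 \dim N(\Lambda')\leq\dim N(\Lambda)+s.
\]
\end{lemma}

\begin{proof}
The map $K^{-1}\to(V^\vee/\Lambda')\otimes\OO_C$ factors through $\bar E_{\Lambda'}$. It induces a linear map
\[
 \alpha:N(\Lambda')\to\ker\Big(H^1(\bar E_{\Lambda'})\to H^1\big((V^\vee/\Lambda')\otimes\OO_C\big)\Big).
\]
By \eqref{eqn:sequence}, the target of $\alpha$ is the cokernel of $V^\vee/\Lambda'\to H^0(G_{\Lambda'})$. The image of $V^\vee/\Lambda'$ generates $G_{\Lambda'}$, so its dimension is at least $\rk G_{\Lambda'}$. Lemma~\ref{lem:properties}(3) then bounds the rank of $\alpha$ by $s$.

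A class in $\ker\alpha$ maps to zero in $H^1(\bar E_{\Lambda'})\simeq H^1(\bar E_\Lambda)$. It therefore maps to zero in $H^1((V^\vee/\Lambda)\otimes\OO_C)$. Hence $\ker\alpha\subseteq N(\Lambda)$.
\end{proof}

\subsection{Projecting from points of a second curve}\label{ss:chain}

Let $\Gamma\subseteq\PP(V^\vee)$ be an irreducible nondegenerate curve. Fix a countable algebraically closed field $\Bbbk_0\subseteq\CC$ over which $C$ and $\Gamma$ are defined. We choose points $x_1,\dots,x_{g-1}\in\Gamma$ one at a time. Write $\Lambda_r$ for the span of the first $r$, with $\Lambda_0=0$, and abbreviate the data attached to $\Lambda_r$ by
\[
 E_r,\quad \bar E_r,\quad G_r,\quad \rho_r,\quad \varphi_r.
\]
Once $x_1,\dots,x_r$ are chosen, take a countable algebraically closed extension of $\Bbbk_0$ in $\CC$ over which these points and $E_r$ are defined. Let $x_{r+1}$ be a point of $\Gamma$ that is generic over this field. The points $x_i$ are linearly independent because $\Gamma$ is nondegenerate.

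\begin{lemma}\label{lem:convex}
The sequence $\varphi_0,\dots,\varphi_{g-1}$ is nondecreasing and convex.
\end{lemma}

\begin{proof}
It is nondecreasing by Lemma~\ref{lem:properties}(1). Let $1\leq r\leq g-2$ and let $\Lambda'$ be the span of $x_1,\dots,x_{r-1},x_{r+1}$. Some automorphism of $\CC$ over $\Bbbk_0$ fixes the points $x_1,\dots,x_{r-1}$ and carries $x_r$ to $x_{r+1}$. It preserves the ranks and degrees of subbundles, so $\varphi(\Lambda')=\varphi_r$. We have
\[
 \Lambda_r\cap\Lambda'=\Lambda_{r-1}, \qquad \Lambda_r+\Lambda'=\Lambda_{r+1}.
\]
Thus \eqref{eqn:supermodular} gives $2\varphi_r\leq\varphi_{r-1}+\varphi_{r+1}$.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose $r+1+t<g$.
\begin{enumerate}
 \item The map $\bar E_r\to\bar E_{r+1}$ is injective. In particular $\rho_r\leq\rho_{r+1}$.
 \item If $\rho_r=\rho_{r+1}$ and $\delta:=\varphi_{r+1}-\varphi_r$ is positive, then $\delta$ is an integer and there is a nonconstant rational map $\Gamma\dashrightarrow C^{(\delta)}$.
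\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rk E_r=r+1+\rho_r<g$, so $G_r\neq 0$. The kernel of $V^\vee\to H^0(G_r)$ is then a proper subspace, whose projectivization meets $\Gamma$ in finitely many points. The generic point $x_{r+1}$ is not one of them, so it gives a nonzero section of $G_r$. Consequently
\begin{equation}\label{eqn:modification}
 E_r\oplus(x_{r+1}\otimes\OO_C)\longrightarrow E_{r+1}
\end{equation}
is injective. Dividing both sides by $\Lambda_{r+1}\otimes\OO_C$ proves (1).

Under the hypothesis of (2), the two sides of \eqref{eqn:modification} have the same rank and
\[
 \delta=\deg E_{r+1}-\deg E_r.
\]
Thus $E_{r+1}/E_r$ is a line subbundle of $G_r$ of degree $\delta$ that contains the section $x_{r+1}$. The zero scheme of this section is a divisor of degree $\delta$ on $C$.

The point $x_{r+1}$ is generic over a field of definition of $E_r$. So the same holds for every $x$ in a dense open subset of $\Gamma$, and sending $x$ to the zero scheme of its section of $G_r$ defines a rational map $\Gamma\dashrightarrow C^{(\delta)}$. If it were constant, all these sections would vanish at some point $p\in C$. Then $\Gamma$ would lie in the proper linear subspace $\PP(E_r|_p)$, which is impossible.
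\end{proof}

\subsection{Application to the base locus of quadrics}\label{ss:petri}

\begin{theorem}\label{thm:petri}
Let $C\subseteq\PP^{g-1}$ be a canonical curve of gonality $\gamma$ and $\Gamma\subseteq\PP^{g-1}$ an irreducible nondegenerate curve. Let $h>0$ be an integer such that
\[
 \dim\operatorname{im}\big(I_2(C)\to H^0(\Gamma,\OO_\Gamma(2))\big)\leq g-1-h, \qquad \gamma h^2>36(g-1)^2.
\]
Then there is a nonconstant rational map $\Gamma\dashrightarrow C^{(\delta)}$ with $\delta<6(g-1)/h$.
\end{theorem}

\begin{proof}
Put $k=g-1-h\geq 0$. The second hypothesis allows us to choose an irrational $\mu$ with
\[
 \frac{6(g-1)}{h}<\mu<\frac{\gamma h}{6(g-1)}.
\]
Then $\mu<\gamma$, and the numbers \eqref{eqn:st} satisfy $s<h/3$ and $t<h/3$. Choose points of $\Gamma$ as in \S\ref{ss:chain}. Every integer $r\leq k+s+t$ has
\[
 r+1+t\leq k+1+s+2t<k+1+h=g,
\]
so Lemma~\ref{lem:step} applies to it.

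We first show that the sequence $\varphi_r$ starts to increase. Vanishing at a general point of $\Gamma$ imposes a nontrivial condition on any nonzero space of sections. A quadric in $I_2(C)$ through $x_1,\dots,x_k$ therefore contains $\Gamma$. Put $r_0=k+\lfloor s\rfloor$. Applying Lemma~\ref{lem:growth} for $r=k,\dots,r_0$ gives
\begin{equation}\label{eqn:growth}
 \dim N(\Lambda_{r_0+1})\geq\dim N(\Lambda_k)+\lfloor s\rfloor+1.
\end{equation}

Suppose $\varphi_k=\varphi_{r_0+1}$. Since $\mu$ is irrational, this forces
\[
 \rho_k=\rho_{r_0+1}, \qquad \deg E_k=\deg E_{r_0+1}.
\]
The map $\bar E_k\to\bar E_{r_0+1}$ is injective by Lemma~\ref{lem:step}(1). Its source and target have the same rank and degree, so it is an isomorphism. Then Lemma~\ref{lem:stationary} contradicts \eqref{eqn:growth}. Hence $\varphi_k<\varphi_{r_0+1}$, and convexity yields
\[
 \varphi_{r+1}-\varphi_r>0 \qquad\text{for } r_0\leq r\leq g-2.
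\]

Next we find a step at which $\rho_r$ does not change. The $\lfloor t\rfloor+2$ integers
\[
 \rho_{r_0}\leq\rho_{r_0+1}\leq\cdots\leq\rho_{r_0+\lfloor t\rfloor+1}
\]
lie between $0$ and $t$. So $\rho_r=\rho_{r+1}$ for some $r$ with $r_0\leq r\leq k+s+t$. Lemma~\ref{lem:step}(2) provides a nonconstant rational map $\Gamma\dashrightarrow C^{(\delta)}$, where $\delta=\varphi_{r+1}-\varphi_r$.

It remains to bound $\delta$. By Lemma~\ref{lem:convex} and \eqref{eqn:phibounds},
\[
 (g-1-r)\,\delta\leq\varphi_{g-1}-\varphi_r\leq 2g-2.
\]
Since $g-1-r\geq h-s-t>h/3$, we get $\delta<6(g-1)/h$.
\end{proof}

One cannot hope to conclude $\Gamma=C$ in Theorem~\ref{thm:petri}.

\begin{example}
Let $C\to Y$ be a double cover of a curve of genus $q\geq 2$. The lines joining conjugate points of $C$ sweep out a ruled surface $S$. Decompose $V=V_+\oplus V_-$ under the involution, with $V_+=H^0(Y,K_Y)$. Then $S$ contains the canonical image of $Y$ in $\PP(V_+^\vee)$.

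A quadric through $C$ and this image of $Y$ meets a general ruling in three points, so it contains $S$. The restriction of $I_2(C)$ to any curve $\Gamma\subseteq S$ thus has dimension at most $h^0(K_Y^2)=3q-3$, which can be much smaller than $g$. If $\Gamma$ is nondegenerate, the ruling gives a map $\Gamma\dashrightarrow Y\to C^{(2)}$.
\end{example}

\section{Main Theorem}

We use two known facts about a very general curve $C$ in an irreducible subvariety of $M_g$ of dimension $d$.
\begin{itemize}
 \item If $d>2g-2$, then $\End(JC)=\ZZ$. This is a theorem of C.~Ciliberto, G.~van der Geer and M.~Teixidor i Bigas \cite{CGT}.
 \item The gonality $\gamma$ of $C$ satisfies
 \begin{equation}\label{eqn:hurwitz}
  d\leq 2g+2\gamma-5.
 \end{equation}
 Indeed, a cover of $\PP^1$ of degree $\gamma$ and genus $g$ has at most $2g+2\gamma-2$ branch points, which determine it up to finitely many choices.
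\end{itemize}

\begin{theorem}\label{thm:main}
Let $Z\subseteq M_g$ be an irreducible subvariety of dimension $d\geq 2g+5g^{2/3}$ and let $C$ be a very general curve in $Z$. If $C'$ is a smooth curve with $JC'$ isogenous to $JC$, then $C'\simeq C$. Under this identification, the isogeny is multiplication by an integer.
\end{theorem}

\begin{proof}
The last assertion follows from the first because $\End(JC)=\ZZ$. Suppose the first one fails.

Pairs of curves with an isogeny between their Jacobians are parameterized by countably many varieties. After passing to a subvariety and shrinking, we find a smooth irreducible variety $B$ of dimension $d$ and two families of smooth genus $g$ curves
\[
 \mathcal C\to B, \qquad \mathcal C'\to B
\]
with the following properties. The first maps $B$ dominantly to $Z$, their Jacobians are isogenous over $B$, and their fibers over any point are not isomorphic to each other. An isogeny class contains only countably many Jacobians of curves, by Torelli's theorem. So the moduli map of $\mathcal C'$ is generically finite as well.

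Let $C,C'$ be the fibers over a very general $b\in B$. Each is very general in a $d$-dimensional subvariety of $M_g$. Put
\[
 h=d-2g+2>5g^{2/3}.
\]
By \eqref{eqn:hurwitz}, the gonalities $\gamma,\gamma'$ of $C,C'$ are at least $(h+3)/2$. In particular neither curve is hyperelliptic.

The isogeny identifies the two rational variations of Hodge structure of weight one over $B$. Their polarizations agree up to a scalar because $\End(JC)=\ZZ$. We obtain an identification
\[
 V=H^0(C,K_C)=H^0(C',K_{C'}),
\]
so both canonical curves lie in $\PP(V^\vee)$. The differentials
\[
 T_bB\to\Sym^2V^\vee
\]
of the two period maps have the same image. Each is the Kodaira--Spencer map followed by the dual of multiplication of $1$-forms. The Kodaira--Spencer maps are injective at the general point $b$, so \S\ref{ss:quadrics} gives
\begin{equation}\label{eqn:tangent}
 \dim\big(T(C)\cap T(C')\big)\geq d.
\end{equation}

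The image of $I_2(C)$ in $H^0(C',K_{C'}^2)=T(C')^\vee$ is the annihilator of $T(C)\cap T(C')$. Its dimension is at most
\[
 3g-3-d=g-1-h.
\]
We also have
\[
 \gamma h^2>\frac{h^3}{2}>\frac{125}{2}g^2>36(g-1)^2.
\]
Both statements remain true with $C$ and $C'$ exchanged. Two applications of Theorem~\ref{thm:petri} give nonconstant morphisms
\[
 C'\to C^{(\delta)}, \qquad C\to C'^{(\delta')}
\]
with
\[
 \delta\delta'+1<\frac{36g^2}{h^2}+1<\frac{36}{125}h+1<\gamma.
\]
Lemma~\ref{lem:correspondences} below shows $C'\simeq C$, a contradiction.
\end{proof}

\subsection{Turning correspondences into isomorphisms}

\begin{lemma}\label{lem:correspondences}
Let $C,C'$ be smooth curves of the same genus $g\geq 2$. Suppose $\End(JC)=\ZZ$ and there are nonconstant morphisms
\[
 a:C'\to C^{(\delta)}, \qquad a':C\to C'^{(\delta')}.
\]
If $\delta\delta'+1$ is less than the gonality $\gamma$ of $C$, then $C'\simeq C$.
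\end{lemma}

\begin{proof}
Remove the fixed parts of the two families of divisors. This only lowers $\delta$ and $\delta'$, and afterwards every local branch of $a$ or $a'$ is nonconstant. Compose the two correspondences:
\[
 c(p)=\sum_{q\in a'(p)}a(q)\in C^{(\delta\delta')},
\]
where points are counted with multiplicity. The induced endomorphism of $JC$ is an integer $n$. In other words, the class of $c(p)-np$ is independent of $p$.

On a suitable small disk in $C$, write
\[
 c(p)=\sum_i m_i f_i(p),
\]
where the $m_i$ are positive integers and the $f_i$ are distinct nonconstant holomorphic maps from the disk to $C$. Differentiating the Abel--Jacobi map gives
\begin{equation}\label{eqn:abel}
 \sum_i m_i f_i^*\omega=n\,\omega \qquad\text{for all }\omega\in H^0(C,K_C).
\end{equation}

Suppose some $f_j$ is not the identity. At a general point $p$ of the disk, its derivative is nonzero and $f_j(p)$ differs from $p$ and from the other $f_i(p)$. The set formed by $p$ and all the $f_i(p)$ has fewer than $\gamma$ elements. By Riemann--Roch, it imposes independent conditions on $H^0(C,K_C)$. Choose $\omega$ vanishing at every point of this set except $f_j(p)$. Then \eqref{eqn:abel} fails at $p$.

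It follows that $c(p)=\delta\delta'\cdot p$ for all $p$. Every $q\in C'$ occurs in some $a'(p)$, because $a'$ is nonconstant. So each divisor $a(q)$ is supported at a single point, and $a$ factors through the small diagonal $C\subseteq C^{(\delta)}$. The resulting nonconstant map $C'\to C$ is an isomorphism by Riemann--Hurwitz.
\end{proof}

\section{Plane curves example}\label{s:plane}

We show that the leading term $2g$ cannot be lowered using only the inequality \eqref{eqn:tangent} and large gonality.

Let $C,C'\subseteq\PP^2$ be distinct smooth curves of degree $m\geq 6$. They have genus $g=\binom{m-1}{2}$ and gonality $m-1$. Adjunction identifies both spaces of holomorphic $1$-forms with
\[
 V=H^0(\PP^2,\OO(m-3)).
\]
The two canonical curves therefore lie on one Veronese surface in $\PP(V^\vee)$.

\begin{lemma}
The image of $I_2(C)$ in $H^0(C',K_{C'}^2)$ has dimension $g-(3m-9)$. Equivalently,
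\[
 \dim\big(T(C)\cap T(C')\big)=2g+3m-12.
\]
\end{lemma}

\begin{proof}
The map $\Sym^2V\to H^0(\PP^2,\OO(2m-6))$ is surjective. The image of $I_2(C)$ under it consists of the products of an equation of $C$ with the forms of degree $m-6$. No such nonzero product vanishes on $C'$. The dimension in question is thus
\[
 \binom{m-4}{2}=g-(3m-9).\qedhere
\]
\end{proof}

Now take the pair $C,C'$ very general, so that $\Hom(JC',JC)=0$. Any nonconstant map $C'\to C^{(\delta)}$ lands in a linear system, and hence $\delta\geq m-1$. The curves have no correspondence of degree below their gonality, yet $T(C)$ and $T(C')$ meet in dimension about $2g+\sqrt{18g}$.

\begin{remark}
These Jacobians are not isogenous, so the example does not bound the true answer to the problem from below. It shows that a proof for $\dim Z\leq 2g$ must use more about the family than we have.
\end{remark}

\end{document}
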